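\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Ad}{Ad}

\title[Twisted group $C^*$-algebras of amenable groups]{Strict comparison for twisted group $\mathrm{C}^*$-algebras of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 22D25, 46L35, 46L55.}

\begin{document}

\begin{abstract}
We show that every simple quotient of a twisted group \ca{} of a locally virtually polycyclic group is $\cZ$-stable, provided the twist has infinite order on some finitely generated subgroup.
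For amenable groups with a suitable normal subgroup and an arbitrary quotient, we deduce that a twisted group \ca{} is selfless exactly when it has a unique trace.
Both results come from a comparison theorem for \ca{s} of finite nuclear dimension whose conclusion does not involve the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A simple \ca{} has strict comparison, in the sense of Blackadar \cite{Bla}, if traces determine the order on its positive elements.
For infinite-dimensional, simple, unital \ca{s} with a unique trace, this is equivalent to selflessness \cite{RobSelf, RobSC}.
If the algebra is also separable and nuclear, it is equivalent to absorbing the Jiang--Su algebra $\cZ$ \cite{MS}.
Villadsen's examples \cite{Vil1, Vil2} show that these properties can fail, and one would like to know whether algebras built from groups avoid such behaviour.

For nonamenable groups there is now much evidence that they do.
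After the breakthrough \cite{AGKEP} and its twisted version by Raum, Thiel and Vilalta \cite{RTV}, selflessness was established for the $C^*$-simple groups that are acylindrically hyperbolic \cite{Oza}, linear \cite{Vig}, or finitely generated with rapid decay \cite{ACW}.
Twists and central extensions are treated in \cite{FHMS}.
The problem for all $C^*$-simple groups \cite[Problem~XCI]{STW} remains open.

This paper is about amenable groups, where simplicity can only come from the twist and less is known.
Eckhardt and Wu \cite{EW} proved that $C^*(G,\sigma)$ has finite nuclear dimension when $G$ is virtually polycyclic.
Enstad and Vilalta \cite{EV} characterized $\cZ$-stability for finitely generated nilpotent groups.
Omland \cite{Oml} handled virtually abelian groups of any rank, as well as groups with a normal subgroup whose twisted algebra is already selfless.
The difficulty in passing to increasing unions is that the dimensions of the pieces may grow without control, as they do in Villadsen's construction.
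Our first result shows that this growth is harmless once the twist is not torsion.

Call $\sigma\in Z^2(G,\TT)$ \emph{irrational on} a subgroup $N\subseteq G$ if its class in $H^2(H,\TT)$ has infinite order for some finitely generated subgroup $H\subseteq N$.

\begin{thmIntro}
\label{ThmA}
Let $G$ be a countable, locally virtually polycyclic group, and let $\sigma\in Z^2(G,\TT)$ be irrational on $G$.
Then every simple quotient of $C^*(G,\sigma)$ is $\cZ$-stable.
In particular, it is pure and has strict comparison.
\end{thmIntro}

There is no restriction on the Hirsch length or on the traces.
When the trace is unique, we can add an arbitrary amenable quotient and also allow many torsion twists.

\begin{thmIntro}
\label{ThmB}
Let $G$ be a countable amenable group and let $\sigma\in Z^2(G,\TT)$.
Assume that $G$ has a normal subgroup $N$ satisfying one of the following:
\begin{itemize}
\item[(i)] $N$ is locally virtually polycyclic, and $\sigma$ is irrational on $N$;
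\item[(ii)] $N$ is locally finite or virtually polycyclic, and is not virtually abelian.
\end{itemize}
Then $C^*(G,\sigma)$ is selfless if and only if it has a unique tracial state.
In that case it is $\cZ$-stable.
\end{thmIntro}

Results on equivariant $\cZ$-stability, such as \cite{Sza} and the recent \cite{Gar, OAI}, start from a coefficient algebra that is simple and $\cZ$-stable.
Theorem~\ref{ThmB} assumes neither property of $C^*(N,\sigma)$.
It also complements the theorem of Glasner and Liu \cite{GL}, which concerns commutative coefficients.

Both theorems rest on a statement that does not mention groups.
We say that a unital, separable \ca{} is \emph{admissible} if it has finite nuclear dimension, has no nonzero finite-dimensional representation, and each of its nonzero quotients has a tracial state.

\begin{thmIntro}
\label{ThmC}
Let $B$ be the closure of an increasing sequence of admissible \ca{s} with a common unit.
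If $a,b\in(B\otimes\mathcal K)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for every tracial state $\tau$ on $B$, then $a\precsim b$.
If $B$ is simple, then it is $\cZ$-stable.
\end{thmIntro}

Villadsen's algebras show that finite-dimensional representations have to be excluded.
Admissible algebras can still have the compact operators as an ideal-quotient; see Example~\ref{exa:nonpure}.
They need not be pure, so Theorem~\ref{ThmC} does not follow from the permanence properties of pureness or $\cZ$-stability.

Several ideas in the proof come from earlier work.
We start from Robert's $m$-comparison theorem \cite{RobComp}, and use approximations with large matrix blocks to produce orthogonal full elements, as Robert and Tikuisis do in \cite{RT}.
This yields comparison up to a factor depending on the dimension.
That such a factor can be removed when there is enough divisibility is the theme of \cite{APTV}; we prove a version that needs comparison only into full elements.
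The passage to Theorem~\ref{ThmB} uses central sequences in the manner of \cite{MS, KR}, and an averaging argument related to the one in \cite{Nar}.

We do not settle whether a unique trace implies selflessness for every twisted group \ca{} of an infinite amenable group.
Our argument stops already at locally virtually abelian groups with torsion twists, and it does not address \cite[Problem~XCI]{STW}.

\section{The proofs}

Let $D$ be a unital \ca{}, and let $T(D)$ be its compact space of tracial states, which we extend to matrices without normalizing.
For $a\in M_N(D)_+$ and $x\in\Cu(D)$ we write $\wh a(\tau)=\tau(a)$ and $\wh x(\tau)=d_\tau(x)$.
The function $\wh a$ is continuous and $\wh x$ is lower semicontinuous.
Inequalities between functions, including strict ones, are meant pointwise.
We use the following standard facts.
\begin{itemize}
\item[(S1)]
If $x'\ll x$, there is a positive contraction $b\in M_N(D)$ with $[b]\leq x$ and $\wh{x'}\leq\wh b$.
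Adding its diagonal entries gives $a\in D_+$ with $\wh{x'}\leq\wh a\leq\wh x$.
\item[(S2)]
If $g$ is continuous and $g<\wh x$, then $g<\wh{x'}$ for some $x'\ll x$, by compactness.
\item[(S3)]
If $D$ is exact, $y$ is full, $\wh x<\wh y$ and $x'\ll x$, then $(k+1)x'\leq ky$ for some $k\geq1$.
\item[(O5)]
If $x'\ll x\leq z$, then $x'+c\leq z\leq x+c$ for some $c$.
\item[(O6)]
If $x'\ll x\leq y+z$, then $x'\leq y+t$ for some $t\leq x,z$.
\item[(O7)]
If $w_i'\ll w_i\leq y$ for $i=0,\dots,m$, there is $z\leq y$ with $w_i'\leq z\leq\sum_j w_j$ for all $i$.
\end{itemize}
For the last three see \cite{RW, RobCone, APRT}.
To obtain (S3), take $x'\ll x''\ll x$.
By (S1) and compactness, $\wh{x''}\leq(1-\varepsilon)\wh y$ for some $\varepsilon>0$.
A functional on $\Cu(D)$ is either infinite on $y$ or, by \cite{Haa}, a multiple of some $d_\tau$.
So the inequality holds for all functionals, and \cite[Proposition~2.2.6]{RobCone} applies.

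If $D$ is admissible and $\wh y>0$, then $y$ is full, because every nonzero quotient of $D$ has a tracial state.

\begin{lma}
\label{lma:ranks}
Let $D$ be admissible with nuclear dimension at most $m$, and let $\delta>0$.
\begin{itemize}
\item[(1)]
For every positive contraction $b\in M_N(D)$ and every $n\geq1$, there are $w_0,\dots,w_m\in\Cu(D)$ with $nw_i\leq[b]$ for all $i$ and $n\sum_i\wh{w_i}>\wh b-\delta$.
\item[(2)]
For every $a\in D_+$ there are $w^-\ll w\ll w^+$ in $\Cu(D)$ with
\[
\wh a-\delta<\wh{w^-}\leq\wh{w^+}<\wh a+\delta.
\]
\end{itemize}
\end{lma}
\begin{proof}
Let $c\in D_+$, $\varepsilon>0$ and $r\geq 1$.
By \cite[Proposition~3.4]{WZ}, if all irreducible representations of a separable \ca{} have dimension at least $r$, then the approximations witnessing its nuclear dimension can be chosen with all matrix blocks of size at least $r$.
Thus there are finite-dimensional algebras $F_i=\bigoplus_{s\in S_i}M_{r_s}$ with $r_s\geq r$, c.p.c.\ maps $\psi_i\colon D\to F_i$, and c.p.c.\ order zero maps $\varphi_i\colon F_i\to D$, such that
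\[
\Big\|c-\sum_{i=0}^m\varphi_i\psi_i(c)\Big\|<\varepsilon.
\]
Choose matrix units $e^s_{jk}$ diagonalizing $\psi_i(c)$, with eigenvalues $\lambda_{s,1}\geq\lambda_{s,2}\geq\cdots$ in $[0,\|c\|]$, and set $h_s=\varphi_i(e^s_{11})$.
For fixed $i$, the elements $\varphi_i(e^s_{jj})$ are pairwise orthogonal, and $\varphi_i(e^s_{jj})$ is Murray--von Neumann equivalent to $h_s$.
Hence
\begin{equation}
\label{eq:mass}
\sum_{s\in S_i}r_s\,d_\tau(h_s)\leq1\quad\text{for all $\tau\in T(D)$.}
\end{equation}

(1)
Replacing $D$ by $M_N(D)$, we may assume that $N=1$.
Take $c=b$ and put $b_i=\varphi_i\psi_i(b)$.
Since $b_i-\varepsilon\leq b$, we have
\[
\sum_{s\in S_i}\sum_j\big[(\lambda_{s,j}h_s-\varepsilon)_+\big]=[(b_i-\varepsilon)_+]\leq[b].
\]
Let $w_i$ be the sum of the terms for which $n$ divides $j$.
As the terms decrease with $j$,
\[
nw_i\leq[(b_i-\varepsilon)_+]\leq nw_i+(n-1)\sum_{s\in S_i}[h_s].
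\]
With \eqref{eq:mass} this gives $n\wh{w_i}\geq\wh{b_i}-\varepsilon-n/r$.
Sum over $i$, and choose $\varepsilon$ small and $r$ large.

(2)
Take $c=a$ and fix $L\geq1$.
Put $t_s=\sum_j\lambda_{s,j}\leq\|a\|r_s$ and $q_s=\lfloor t_s/L\rfloor$.
Then $\sum_st_s\wh{h_s}$, summed over all blocks, is within $\varepsilon$ of $\wh a$.
For $k=0,1,2$, consider the finite sums
\[
w^{(k)}=\sum_s q_s\sum_{l\geq k}\big[(h_s-l/L)_+\big].
\]
They satisfy $w^{(2)}\ll w^{(1)}\ll w^{(0)}$.
For $t\in(0,1]$, the number of $l\geq k$ with $l/L<t$ differs from $Lt$ by at most $2$.
Therefore
\[
\Big|\wh{w^{(k)}}(\tau)-\sum_st_s\tau(h_s)\Big|
\leq\sum_s(2q_s+L)\,d_\tau(h_s)
\leq(m+1)\Big(\frac{2\|a\|}{L}+\frac Lr\Big).
\]
Choose $\varepsilon$ small, then $L$ large, and then $r$ large.
\end{proof}

\begin{lma}
\label{lma:weak}
Let $D$ be admissible.
There is $K\geq1$ such that $K\wh x<\wh y$ implies $x\leq y$, for all $x,y\in\Cu(D)$.
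\end{lma}
\begin{proof}
Let $m$ be the nuclear dimension of $D$, and set $n=2(m+1)$ and $\gamma=1/(n(m+1))$.
We claim that if $g$ is continuous and $0<g<\wh y$, then there are $y_1,y_2$ with $y_1+y_2\leq y$ and $\wh{y_1},\wh{y_2}>\gamma g$.

By (S2) and (S1), there is a positive contraction $b\in M_N(D)$ with $[b]\leq y$ and $g<\wh b$.
Lemma~\ref{lma:ranks}(1) and (S2) give $w_i'\ll w_i$ with $nw_i\leq[b]$ and $n\sum_i\wh{w_i'}>g$.
Let $z\leq[b]$ be as in (O7).
Then
\[
\gamma g<\wh z\leq\tfrac12\wh{[b]}.
\]
Choose $y_1\ll z$ with $\gamma g<\wh{y_1}$, and use (O5) to find $y_2$ with $y_1+y_2\leq[b]\leq z+y_2$.
Since $\wh{[b]}$ is finite, $\wh{y_2}\geq\frac12\wh{[b]}>\gamma g$.
This proves the claim.

Set $K=\gamma^{-m}$.
Suppose that $K\wh x<\wh y$, and let $x'\ll x''\ll x$.
By (S1) and lower semicontinuity, there is a continuous $g$ with $K\wh{x''}<g<\wh y$.
Applying the claim $m$ times gives $y_0+\dots+y_m\leq y$ with $\wh{y_i}>\gamma^mg>\wh{x''}$.
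Each $y_i$ is full, so (S3) gives $k_i$ with $(k_i+1)x'\leq k_iy_i$.
By \cite{RobComp}, these $m+1$ relations imply $x'\leq y_0+\dots+y_m$.
Thus $x'\leq y$ for every $x'\ll x$.
\end{proof}

The constant $K$ grows with the dimension, so it must be removed before we pass to a limit.
To do so, we cut many small pieces out of $x$ and move them into $y$ one at a time.
Rank functions are not continuous, so no single step need shrink the remainder uniformly.
However, the remainders can be chosen to decrease, and then the last one is bounded by their average.

\begin{prp}
\label{prp:strict}
Let $D$ be admissible, and let $x,y\in\Cu(D)$ satisfy $\wh x<\wh y$.
Then $x\leq y$.
\end{prp}
\begin{proof}
Let $x'\ll t_0\ll x$.
It suffices to show that $x'\leq y$.
By (S1), there is $\eta>0$ with $\wh{t_0}+4\eta<\wh y$.
Lemma~\ref{lma:ranks}(2) gives $v$ with $\eta<\wh v<2\eta$.
Put $c_0=t_0+v$, so that
\[
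\eta<\wh{c_0},\qquad \wh{c_0}+2\eta<\wh y,\qquad C:=\sup\wh{c_0}<\infty.
\]
Let $K$ be as in Lemma~\ref{lma:weak}.
Choose $\theta>0$, then $L\geq 1$, and then $\delta>0$, such that
\begin{gather*}
4K\theta\leq1,\qquad K\theta C<\frac\eta2,\qquad \frac{KC}{\theta L}<\frac\eta2,\\
\frac{K\delta}{\theta}<\frac\eta2,\qquad 2L\delta<\eta,\qquad 4K\delta\leq2^{-L}\eta.
\end{gather*}

\smallskip
\emph{Step 1: cutting.}
We construct $w_j$ for $j<L$, and $t_j,c_j$ for $j\leq L$, such that
\begin{equation}
\label{eq:ind}
t_j\leq c_j\leq c_0,\qquad \wh{c_j}>2^{-j}\eta,\qquad x'\ll w_0+\dots+w_{j-1}+t_j.
\end{equation}
This holds for $j=0$.
Assume that it holds for some $j<L$.
Choose $t'\ll t''\ll t_j$ with $x'\ll w_0+\dots+w_{j-1}+t'$, and choose $a_j\in D_+$ with $\wh{t''}\leq\wh{a_j}\leq\wh{t_j}$.
By Lemma~\ref{lma:ranks}(2), there are $w_j^-\ll w_j\ll w_j^+$ whose rank functions are within $\delta$ of $\theta\wh{a_j}$.
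Then
\[
K\wh{w_j}<K\theta\,\wh{c_j}+K\delta<\tfrac12\wh{c_j},
\]
so $w_j\leq c_j$ by Lemma~\ref{lma:weak}.
By (O5), there is $c_{j+1}$ with
\[
w_j^-+c_{j+1}\leq c_j\leq w_j+c_{j+1},
\]
and hence $\wh{c_{j+1}}>\frac12\wh{c_j}$.
Since $t'\ll t''\leq w_j+c_{j+1}$, (O6) gives $t_{j+1}\leq t'',c_{j+1}$ with $t'\leq w_j+t_{j+1}$.
This establishes \eqref{eq:ind} for $j+1$.

By construction, $\sum_{j<L}w_j^-\leq c_0$ and $\wh{t_L}\leq\wh{a_j}$ for every $j<L$.
It follows that $L(\theta\wh{t_L}-\delta)\leq C$.
Our choice of constants now gives
\begin{equation}
\label{eq:small}
K\wh{t_L}<\eta,\qquad K\wh{w_j^+}<\eta,\qquad \sum_{j<L}\wh{w_j^+}\leq\wh{c_0}+2L\delta<\wh y-\eta.
\end{equation}

\smallskip
\emph{Step 2: inserting.}
Put $y_0=y$.
Suppose that $j<L$ and that $y_j$ satisfies
\[
w_0+\dots+w_{j-1}+y_j\leq y\leq w_0^++\dots+w_{j-1}^++y_j.
\]
By \eqref{eq:small}, $\wh{y_j}>\eta>K\wh{w_j^+}$, so $w_j^+\leq y_j$.
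By (O5), there is $y_{j+1}$ with $w_j+y_{j+1}\leq y_j\leq w_j^++y_{j+1}$, and the induction continues.
At the end, $\wh{y_L}>\eta>K\wh{t_L}$, so $t_L\leq y_L$.
Therefore
\[
x'\leq w_0+\dots+w_{L-1}+t_L\leq w_0+\dots+w_{L-1}+y_L\leq y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Write $B=\overline{\bigcup_kD_k}$ with $D_k$ admissible.
Let $x,y\in\Cu(B)$ satisfy $\wh x<\wh y$, and let $x'\ll x$.
We use the same letter for an element of $\Cu(D_k)$ and for its images.

Since $\Cu$ preserves inductive limits, there are $k$ and $u'\ll u$ in $\Cu(D_k)$ with $x'\leq u'$ and $u\leq x$.
Choose $a\in(D_k)_+$ with $\wh{u'}\leq\wh a\leq\wh u$ on $T(D_k)$.
Then $\wh a<\wh y$ on $T(B)$.
By (S2) and (S1), after increasing $k$ we find $v\in\Cu(D_k)$ and $b\in(D_k)_+$ such that $v\leq y$, $\wh b\leq\wh v$ on $T(D_k)$, and $\wh a<\wh b$ on $T(B)$.

The last inequality also holds on $T(D_l)$ for some $l\geq k$.
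Otherwise, we could extend traces violating it to states on $B$, and any weak$^*$ cluster point would be a trace on $B$ violating it.
Thus $\wh{u'}<\wh v$ on $T(D_l)$, and Proposition~\ref{prp:strict} gives $x'\leq u'\leq v\leq y$.
Hence $x\leq y$.

The same cluster point argument shows that $T(B)\neq\emptyset$.
Moreover, Lemma~\ref{lma:ranks}(2) holds for $B$, by approximating $a\in B_+$ in norm from the algebras $D_k$.

Now let $B$ be simple.
If $0\neq x'\ll x$, then $\wh{x'}$ is finite and strictly positive.
So $(n+1)x\leq ny$ implies $\wh{x'}<\wh y$, and $\Cu(B)$ is almost unperforated.
Next, choose $a\in B_+$ with $\wh{x'}\leq\wh a\leq\wh x$.
Given $n$, choose $w$ with $\wh w$ so close to $\wh a/(n+\frac12)$ that $n\wh w<\wh a<(n+1)\wh w$.
Then $nw\leq x$ and $x'\leq(n+1)w$, so $\Cu(B)$ is almost divisible.
Thus $B$ is pure.
It is also separable, unital and infinite-dimensional, with locally finite nuclear dimension, so it is $\cZ$-stable by Winter's theorem \cite{Win}.
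\end{proof}

\begin{lma}
\label{lma:groups}
Let $N$ be a countable, locally virtually polycyclic group, and let $\sigma\in Z^2(N,\TT)$ be irrational on $N$.
Then every nonzero quotient of $C^*(N,\sigma)$ satisfies the hypothesis of Theorem~\ref{ThmC}.
\end{lma}
\begin{proof}
Write $N$ as the union of finitely generated subgroups $N_1\subseteq N_2\subseteq\cdots$ such that $\sigma$ has infinite order in $H^2(N_1,\TT)$.
Each $C^*(N_k,\sigma)$ has finite nuclear dimension by \cite[Theorem~A]{EW}.
If it had a representation of dimension $d$, taking determinants would show that $\sigma^d$ is a coboundary on $N_1$, which is impossible.
The amenable group $N_k$ acts by conjugation on the state space of any nonzero quotient, and a fixed point is a tracial state.
So $C^*(N_k,\sigma)$ is admissible, and so are its nonzero quotients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Combine Lemma~\ref{lma:groups} with Theorem~\ref{ThmC}.
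\end{proof}

We derive Theorem~\ref{ThmB} from the next result, which also applies to simple, monotracial crossed products $B\rtimes G$.

\begin{prp}
\label{prp:ext}
Let $A$ be a simple, unital, exact \ca{} with a unique tracial state $\tau$, and let $B\subseteq A$ be a unital subalgebra as in Theorem~\ref{ThmC}.
Suppose that $A$ is generated by $B$ and unitaries $(u_g)_{g\in G}$ such that $\alpha_g=\Ad(u_g)|_B$ defines an action of a countable amenable group $G$ on $B$.
If $\tau|_B$ is the only $\alpha$-invariant tracial state on $B$, then $A$ has strict comparison.
\end{prp}
\begin{proof}
Write $B=\overline{\bigcup_kD_k}$ with $D_k$ admissible.
Fix a free ultrafilter $\omega$, and let $B_\omega\subseteq A_\omega$ be the norm ultrapowers.
The trace $\tau$ is faithful, and none of $D_k$, $B$ and $A$ has a finite-dimensional representation.
So their weak closures with respect to $\tau$ are of type $\mathrm{II}_1$, and none of their nonzero hereditary subalgebras is subhomogeneous.
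By Glimm's lemma, each such subalgebra contains any prescribed finite number of orthogonal, equivalent, nonzero positive elements.

\smallskip
\emph{Step 1: for every $n$ there is a c.p.c.\ order zero map $\varphi\colon M_n\to B_\omega\cap A'$ with $\tau_\omega(\varphi(1))=1$.}

The weak closure $M$ of $B$ is injective, so it absorbs the hyperfinite $\mathrm{II}_1$-factor $\mathcal R$ tensorially \cite{Con}.
By \cite[Theorem~A]{SW}, every action of a countable amenable group on such a von Neumann algebra with separable predual is cocycle conjugate to its tensor product with the trivial action on $\mathcal R$.
Hence $M_n$ embeds unitally into $(M^\omega\cap M')^\alpha$.

Let $J$ be the kernel of the surjection $B_\omega\to M^\omega$.
Since the cone over $M_n$ is projective, the embedding lifts to a c.p.c.\ order zero map $\psi\colon M_n\to B_\omega$.
Let $E\subseteq B_\omega$ be the separable, $\alpha$-invariant subalgebra generated by $B$ and the translates of $\psi(M_n)$.
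All elements $[\psi(z),b]$ and $\alpha_g(\psi(z))-\psi(z)$, for $z\in M_n$, $b\in B$ and $g\in G$, lie in $E\cap J$.
Averaging over F{\o}lner sets gives an approximate unit for $E\cap J$ that is quasicentral in $E$ and approximately invariant.
A diagonal argument, as in \cite{KR}, then yields an invariant positive contraction $d\in J\cap E'$ acting as a unit on $E\cap J$.
The map $\varphi=(1-d)\psi$ has the required properties.

Write $f=\varphi(e_{11})$ and $e=1-\varphi(1)$.
Multiplication by $f$ is an order zero map $A\to A_\omega$, so it preserves Cuntz subequivalence.
For $c\in M_N(A)_+$, the elements $c\varphi(e_{ii})$ are orthogonal and equivalent.
Thus, in $\Cu(A_\omega)$,
\begin{equation}
\label{eq:central}
n[cf]=[c\varphi(1)]\leq[c]\leq n[cf]+N[e].
\end{equation}

\smallskip
\emph{Step 2: if $x,y\in\Cu(A)$ satisfy $d_\tau(x)<d_\tau(y)$, then for all $x'\ll x$ and $\delta>0$ there is $r\in\Cu(B)$ with $d_\tau(r)<\delta$ and $x'\leq y+r$.}

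By (S3), there are $a,b\in M_N(A)_+$, $\varepsilon>0$ and $n\geq 1$ with $x'\leq[(a-\varepsilon)_+]$, $[b]\leq y$ and $n[a]\leq n[b]$.
Apply Step~1 for this $n$.
By \eqref{eq:central},
\[
[a]\leq n[af]+N[e]\leq n[bf]+N[e]\leq[b]+N[e].
\]
Represent $e$ by positive contractions $e_j\in B$.
Then there is $\eta>0$ such that, for $\omega$-almost all $j$,
\[
[(a-\varepsilon)_+]\leq[b]+N[(e_j-\eta)_+]\quad\text{in $\Cu(A)$.}
\]
Since $d_\tau((e_j-\eta)_+)\leq\tau(e_j)/\eta\to0$ along $\omega$, we can take $r=N[(e_j-\eta)_+]$ for a suitable $j$.

\smallskip
\emph{Step 3: for every nonzero $y\in\Cu(A)$ there is $\delta>0$ such that $r\leq y$ in $\Cu(A)$ for all $r\in\Cu(B)$ with $d_\tau(r)<\delta$.}

Choose a nonzero $c\in M_N(A)_+$ with $[c]\leq y$, and $n$ with $[1]\leq n[c]$.
Apply Step~1 for this $n$.
Then $[f]\leq n[cf]\leq[c]$, and $f$ is a nonzero element of $B_\omega$.
Passing to a representing sequence and perturbing, we find $k$ and a nonzero $f_0\in(D_k)_+$ with $[f_0]\leq y$.
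Let $m$ be the nuclear dimension of $D_k$.
By Glimm's lemma, there is a nonzero positive contraction $b\in D_k$ with $(m+1)[b]\leq[f_0]$.
We show that $\delta=\tau(b)$ works.

Let $r'\ll r$ in $\Cu(B)$ with $d_\tau(r)<\tau(b)$.
By (S1), there is $a\in B_+$ with $\wh{r'}\leq\wh a$ on $T(B)$ and $\tau(a)<\tau(b)$.
Along a right F{\o}lner sequence, averages of tracial states on $B$ cluster only at invariant tracial states, hence only at $\tau|_B$.
So there are a finite set $F\subseteq G$ and $\varepsilon>0$ such that
\begin{equation}
\label{eq:folner}
\frac1{|F|}\sum_{g\in F}\rho(\alpha_g(b-a))>2\varepsilon\quad\text{for all $\rho\in T(B)$.}
\end{equation}
By Lemma~\ref{lma:ranks}(2) for $B$ and Lemma~\ref{lma:ranks}(1) for $D_k$, there are $v,w\in\Cu(B)$ with
\[
\wh a<|F|\,\wh v<\wh a+\varepsilon,\qquad |F|\,w\leq(m+1)[b],\qquad |F|\,\wh w>\wh b-\varepsilon.
\]
Theorem~\ref{ThmC} gives $r'\leq|F|v$ and, by \eqref{eq:folner}, also $\sum_{g\in F}\alpha_g(v)\leq\sum_{g\in F}\alpha_g(w)$ in $\Cu(B)$.
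Each $\alpha_g$ is implemented by a unitary of $A$.
Hence, in $\Cu(A)$,
\[
r'\leq|F|\,v\leq|F|\,w\leq(m+1)[b]\leq y.
\]
As $r'\ll r$ was arbitrary, $r\leq y$.

\smallskip
\emph{Step 4: conclusion.}
Let $x,y\in\Cu(A)$ satisfy $d_\tau(x)<d_\tau(y)$, and let $x'\ll x$.
By Glimm's lemma, there are nonzero $y_2\ll z\leq y$ with $d_\tau(x)+d_\tau(z)<d_\tau(y)$.
By (O5), there is $y_1$ with $y_1+y_2\leq y\leq y_1+z$, and then $d_\tau(x)<d_\tau(y_1)$.
Take $\delta$ from Step~3 for $y_2$, and $r$ from Step~2 for $x'\ll x$, $y_1$ and $\delta$.
Then $x'\leq y_1+r\leq y_1+y_2\leq y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
A selfless tracial \ca{} has a unique tracial state by \cite[Theorem~3.1]{RobSelf}.
Conversely, assume that the canonical trace $\tau$ is the only tracial state on $A=C^*(G,\sigma)$.
As in Lemma~\ref{lma:groups}, every nonzero quotient of $A$ has a tracial state.
Since $\tau$ is faithful, $A$ is simple.

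Put $B=C^*(N,\sigma)$.
Conjugation by the canonical unitaries defines an action $\alpha$ of $G$ on $B$.
Composing an invariant tracial state on $B$ with the canonical expectation $A\to B$ gives a state that is invariant under each $\Ad(u_g)$, hence a trace.
So $\tau|_B$ is the only invariant tracial state.

We check that $B$ is as in Theorem~\ref{ThmC}.
In case (i), this is Lemma~\ref{lma:groups}.
In case (ii), $B$ is AF or has finite nuclear dimension by \cite[Theorem~A]{EW}, and its nonzero quotients have tracial states.
Suppose that $B$ has a nonzero finite-dimensional representation $\pi$, and set $I=\bigcap_g\ker(\pi\circ\alpha_g)$.
By amenability, $B/I$ has an invariant tracial state.
So $\tau$ vanishes on $I$, which forces $I=0$.
Thus $B$ is subhomogeneous, and so is its tensor product with the conjugate algebra $\overline B$.
The unitaries $u_g\otimes\overline{u_g}$, for $g\in N$, generate a copy of $C^*(N)$ in $B\otimes\overline B$.
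By Thoma's theorem \cite{Tho}, $N$ is virtually abelian, contrary to assumption.
Hence $B$ is admissible.

By Proposition~\ref{prp:ext}, $A$ has strict comparison.
It is also separable, nuclear and infinite-dimensional, so it is $\cZ$-stable by \cite{MS} and selfless by \cite[Theorem~1.1]{RobSC}.
\end{proof}

\begin{cor}
Let $(G,\sigma)$ be as in Theorem~\ref{ThmB}, and assume that $C^*(G,\sigma)$ has a unique tracial state.
Then it is simple and pure, it has stable rank one, and
\[
\Cu(C^*(G,\sigma))\cong V(C^*(G,\sigma))\sqcup(0,\infty].
\]
\end{cor}
\begin{proof}
These are consequences of selflessness; see \cite[Theorem~3.1]{RobSelf} and the proof of \cite[Corollary~2.1]{RTV}.
\end{proof}

Our first example shows that the building blocks in Theorem~\ref{ThmA} can fail to be pure.

\begin{exa}
\label{exa:nonpure}
Let $\ZZ$ act on $\ZZ^2$ by a hyperbolic matrix, and put $H=(\ZZ^2\rtimes\ZZ)^2=\ZZ^4\rtimes\ZZ^2$.
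Let $\sigma$ be pulled back from an irrational rotation cocycle on the quotient $\ZZ^2$.
Then $\sigma$ is irrational on $H$, so $C^*(H,\sigma)$ is admissible.
This algebra is a twisted crossed product of $C(\TT^2\times\TT^2)$ by $\ZZ^2$.
If $p\in\TT^2$ is a nonzero homoclinic point, then the orbit of $(p,p)$ is free and open in its closure.
It gives an ideal-quotient isomorphic to the compact operators, so $C^*(H,\sigma)$ is neither pure nor $\cZ$-stable.

Now let $Q$ be any countably infinite, locally finite group.
The wreath product $G=H\wr Q$ is locally virtually polycyclic, of infinite Hirsch length.
Summing over the coordinates gives a homomorphism $G\to\ZZ^2$, along which $\sigma$ extends to $G$.
By Theorem~\ref{ThmA}, all simple quotients of $C^*(G,\sigma)$ are $\cZ$-stable, and the same holds for every other extension of $\sigma$ to $G$.
\end{exa}

Condition (ii) in Theorem~\ref{ThmB} does not involve the cocycle.

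\begin{exa}
Let $\Gamma$ be any countably infinite amenable group, and let $F$ be a finite nonabelian group.
Let $G$ be either $F\wr\Gamma$ or $\mathrm{FSym}(\Gamma)\rtimes\Gamma$, where $\mathrm{FSym}(\Gamma)$ is the group of finitely supported permutations.
The normal subgroups $\bigoplus_\Gamma F$ and $\mathrm{FSym}(\Gamma)$ are locally finite and not virtually abelian.
So for every $\sigma\in Z^2(G,\TT)$, the algebra $C^*(G,\sigma)$ is selfless if and only if its tracial state is unique.
\end{exa}

\end{document}
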